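\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{problem}{Problem}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The Grunwald problem]{The Grunwald problem over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with finite or separably closed residue field $\kappa$, and $F$ a function field in one variable over $K$. Let $G$ be a finite group. Suppose that $K$ and $\kappa$ have the same characteristic, or that the characteristic of $\kappa$ does not divide $|G|$. We prove that Galois $G$-algebras prescribed at finitely many divisorial valuations of $F$ come from a Galois extension of $F$ with group $G$. We prove a similar result for torsors under split reductive groups and their automorphism groups. In the remaining case the statement can fail, and we show that it holds after a finite extension of $K$.
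\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over a field $F$, and let $\Omega$ be a set of discrete valuations of $F$, with completions $F_\nu$. We say that $G$ has the {\it Grunwald property} with respect to $\Omega$ if
$$H^1(F,G)\to\prod_{\nu\in S}H^1(F_\nu,G)$$
is onto for every finite subset $S$ of $\Omega$. For $G\subseteq GL_N$ this is equivalent to weak approximation for $GL_N/G$ (cf.\ \cite{Har}). For a finite group $G$ it is the subject of the following problem, named after Grunwald.

\begin{problem}
Let $S\subseteq\Omega$ be finite and let $L_\nu$ be a Galois $G$-algebra over $F_\nu$ for each $\nu\in S$. Is there a Galois extension $L/F$ with group $G$ such that $L\otimes_FF_\nu\simeq L_\nu$ for all $\nu\in S$?
\end{problem}

Over number fields there are positive results for abelian groups (\cite[Ch.~X]{AT}), for solvable groups of order prime to the number of roots of unity (\cite{Ne}), and, away from the primes dividing $|G|$, for supersolvable groups (\cite{HW}). There are counterexamples at primes dividing $|G|$ (\cite{Wa}, \cite{DLN}). It is asked in \cite{DLN} whether these are the only bad primes, and a positive answer would solve the inverse Galois problem. Over any field, the Grunwald property holds for groups with a generic Galois extension (\cite{Sa1}). There are groups with no generic extension even over $\mathbb C$ (\cite{Sa2}). For semisimple groups over number fields, the existence of forms with given localizations is a theorem of Borel and Harder (\cite{BH}).

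Now let $T$ be a complete discrete valuation ring with fraction field $K$ and residue field $\kappa$. Let $F$ be a semi-global field over $K$, that is, a function field in one variable over $K$. Harbater showed that all finite groups are Galois groups over $K(x)$ (\cite{Ha1}). Colliot-Th\'el\`ene, Koll\'ar, Gille and Moret-Bailly studied covers of $\Pp^1_K$ with given fibres at rational points, and their relation to $R$-equivalence (\cite{CT}, \cite{Ko}, \cite{Gi}, \cite{MB}). At the closed points of the curve, the arithmetic of tori and of several classes of homogeneous spaces has been studied by duality and descent (\cite{HSS}, \cite{Li}, \cite{GL}). For valuations coming from the closed fibre of a model, there are lifting theorems for Galois covers (\cite{Ga}, see also \cite{HHKPS}) and for division algebras (\cite{BMT}). As far as we know, the Grunwald problem for an arbitrary finite group and an arbitrary finite set of divisorial valuations has not been settled over any semi-global field.

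In this paper we treat that problem; we prove nothing about number fields. Let $\Omega_F$ be the set of all divisorial valuations of $F$. We prove the following.

\begin{theorem}{\rm(\ref{finite})}
Suppose that $\kappa$ is finite or separably closed. Let $G$ be a finite group. If $\ch K=\ch\kappa$, or if $\ch\kappa$ does not divide $|G|$, then every Grunwald problem for $G$ over $F$ with respect to $\Omega_F$ has a solution.
\end{theorem}

Thus there is no restriction on $G$ over function fields of curves over $\F_q((t))$ or $\mathbb C((t))$. Over function fields of $p$-adic curves, the analogue of the question of \cite{DLN} has a positive answer.

By a {\it split group} we mean a group scheme $G=G^0\rtimes\Gamma$ over $\Z$, where $G^0$ is a split reductive group and $\Gamma$ is a finite group acting on $G^0$ and preserving a pinning. Finite groups, Chevalley groups and automorphism groups of adjoint Chevalley groups are of this form. Let $W(G)=W(G^0)\rtimes\Gamma$, where $W(G^0)$ is the Weyl group. We call $G$ {\it tame} if $|W(G)|$ is invertible in $\kappa$.

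\begin{theorem}{\rm(\ref{split}, \ref{local})}
Suppose that $\kappa$ is finite or separably closed. Then every tame split group has the Grunwald property with respect to the divisorial valuations of $F$, and also with respect to those of the fraction field of $T[[x]]$.
\end{theorem}

Both theorems come from a criterion in terms of $R$-equivalence of torsors over the residue field (see \S\ref{prel} for the definition).

\begin{theorem}{\rm(\ref{main})}
Let $\kappa$ be arbitrary. Let $G$ be a tame split group or, if $\ch K=\ch\kappa$, any finite group. If all $G$-torsors over all finite extensions of $\kappa$ are $R$-trivial, then $G$ has the Grunwald property with respect to $\Omega_F$.
\end{theorem}

Neither the tameness in mixed characteristic nor the $R$-triviality can be dropped (\ref{example}). Without these assumptions we prove the following, which extends the birational lifting theorem of Garuti (\cite{Ga}) to several valuations and arbitrary local data.

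\begin{theorem}{\rm(\ref{potential})}
Suppose that $\ch K=0$ and let $\kappa$ be arbitrary. Let $G$ be any finite group, $S\subseteq\Omega_F$ a finite set and $\xi_\nu\in H^1(F_\nu,G)$ for $\nu\in S$. Then for some finite extension $K'/K$ there is a $G$-torsor over $F\otimes_KK'$ which agrees with $\xi_\nu$ over $F_\nu\otimes_KK'$ for all $\nu\in S$.
\end{theorem}

Here is an outline of the paper. In \S\ref{prel} we collect facts about torsors. In \S\ref{embed} we solve embedding problems with local conditions in cohomological dimension one. Let $E$ be the fraction field of a two dimensional complete regular local ring with parameters $\pi,\delta$. In \S\ref{twodim} we show that a torsor over the completion $E_\pi$ extends to a torsor over $E$ whose restriction to $E_\delta$ comes from the residue field. In \S\ref{patch} we recall the patching theorem of Harbater, Hartmann and Krashen. In \S\ref{criterion} we prove the criterion, by realizing $R$-equivalences over the residue field on chains of exceptional curves. The main applications are in \S\ref{small} and \S\ref{constant}.

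\section{Preliminaries}\label{prel}

Linear algebraic groups are assumed to be smooth. For a field $L$, let $L^s$ be a separable closure and $\Gal(L)=\Gal(L^s/L)$. For Galois cohomology we refer to \cite{Se} and for valued fields to \cite{EP}.

\begin{prop}{\rm(\cite[XXIV, 8.1]{SGA3})}\label{hensel}
Let $R$ be a complete noetherian local ring with residue field $k$ and $G$ a smooth affine group scheme over $R$. Then $H^1(R,G)\to H^1(k,G)$ is bijective.
\end{prop}

For $\zeta\in H^1(k,G)$ and an $R$-algebra $L$, we write $\zeta_L$ for the image in $H^1(L,G)$ of the lift of $\zeta$ to $R$.

Let $G$ be a linear algebraic group over a field $k$. Two classes in $H^1(k,G)$ are {\it linked} if they are the fibres at $0$ and $\infty$ of a $G$-torsor over an open subset of $\Pp^1_k$ containing these two points. A class $\zeta$ is {\it $R$-trivial} if there are classes $\zeta=\zeta_0,\zeta_1,\dots,\zeta_s=1$ with $\zeta_{j-1}$ linked to $\zeta_j$ for every $j$.

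Fix an embedding $G\subseteq GL_N$ and let $Z=GL_N/G$. For every field extension $L/k$, taking fibres of $GL_N\to Z$ identifies $H^1(L,G)$ with the set of $GL_N(L)$-orbits in $Z(L)$. The next two lemmas are well known.

\begin{lemma}\label{descend}
Let $L$ be a henselian discretely valued field with completion $\hat L$, and $G$ a linear algebraic group over $L$. Then $H^1(L,G)\to H^1(\hat L,G)$ is onto.
\end{lemma}

\begin{proof}
The orbit maps are smooth, so the orbits in $Z(\hat L)$ are open. Let $y\in Z(\hat L)$ and choose an \'etale $L$-morphism from a neighbourhood of $y$ to an affine space. By the implicit function theorem, there are points of $Z(\hat L)$ arbitrarily close to $y$ whose images are $L$-rational. These points are separably algebraic over $L$. Since $L$ is separably closed in $\hat L$, they lie in $Z(L)$.
\end{proof}

\begin{lemma}\label{link}
Let $\zeta,\zeta'\in H^1(k,G)$. Suppose that some class in $H^1(k(u),G)$ agrees with $\zeta$ over $k((u))$ and with $\zeta'$ over $k((u^{-1}))$. Then $\zeta$ and $\zeta'$ are linked.
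\end{lemma}

\begin{proof}
Represent the three classes by $y_0,y_\infty\in Z(k)$ and $y\in Z(k(u))$. By weak approximation for $GL_N$, there is $g\in GL_N(k(u))$ such that $gy$ is close to $y_0$ over $k((u))$ and to $y_\infty$ over $k((u^{-1}))$. Then $gy$ is regular at $0$ and $\infty$, with values $y_0$ and $y_\infty$. The pullback of $GL_N\to Z$ by $gy$ is the required torsor.
\end{proof}

Let $G=G^0\rtimes\Gamma$ be a split group, $H\subseteq G^0$ the maximal torus of the pinning and $m=|W(G)|$. Let $\widetilde W\subseteq G(\Z)$ be generated by $\Gamma$ and the standard lifts of the simple reflections. By \cite{Ti}, $\widetilde W$ is a finite group which normalizes $H$ and maps onto $W(G)$, with kernel generated by the elements $\alpha^\vee(-1)$ for the roots $\alpha$. Since $m$ is even when there is a root, this kernel is killed by $m$. If $m$ is invertible in a field $L$, then
$$\Sigma=H[m^2](L^s)\cdot\widetilde W$$
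is a finite Galois stable subgroup of $G(L^s)$, and its order divides a power of $m$. The following is a case of a theorem of Chernousov, Gille and Reichstein (\cite{CGR}). We include the proof since we need this particular $\Sigma$.

\begin{lemma}\label{finitesub}
If $m$ is invertible in $L$, then every class in $H^1(L,G)$ is represented by a cocycle with values in $\Sigma$.
\end{lemma}

\begin{proof}
Every twisted form of $G^0$ has a maximal torus over $L$, and maximal tori are conjugate over $L^s$. Hence the class is represented by a cocycle $z$ with values in the normalizer $H(L^s)\widetilde W$ of $H$. Using a set theoretic section of $\widetilde W\to W(G)$, write $z_\sigma=h_\sigma n_\sigma$ with $h_\sigma\in H(L^s)$ and $n_\sigma\in\widetilde W$. The action $\sigma*h=n_\sigma\sigma(h)n_\sigma^{-1}$ defines a torus $H'$ over $L$. It is split by an extension of degree dividing $m$, so $m$ kills $H^1(L,H')$. The cocycle relation reads
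$$h_{\sigma\tau}=h_\sigma\,(\sigma*h_\tau)\,(n_\sigma n_\tau n_{\sigma\tau}^{-1}),$$
and the last factor is killed by $m$. Thus $\sigma\mapsto h_\sigma^m$ is a cocycle in $H'$, and $h_\sigma^{m^2}=g^{-1}(\sigma*g)$ for some $g\in H(L^s)$. Write $g=g_1^{m^2}$ with $g_1\in H(L^s)$. Then
$$g_1z_\sigma\sigma(g_1)^{-1}=\big(g_1h_\sigma(\sigma*g_1)^{-1}\big)\,n_\sigma,$$
and the first factor on the right is killed by $m^2$.
\end{proof}

\section{Embedding problems with local conditions}\label{embed}

Let $E$ be a field and $w_1,\dots,w_r$ pairwise inequivalent valuations of rank one on $E$. Let $E_1,\dots,E_r\subseteq E^s$ be henselizations. The following is proved by the usual d\'evissage (cf.\ \cite{Ne}, \cite{Ha2}).

\begin{prop}\label{ep}
Let $B$ be a finite group and $N$ a solvable normal subgroup such that $\cd_\ell(E)\le1$ for all primes $\ell$ dividing $|N|$. Let $\bar\psi:\Gal(E)\to B/N$ be a continuous homomorphism, and for each $i$ let $\phi_i:\Gal(E_i)\to B$ be a continuous lift of its restriction. Then $\bar\psi$ has a continuous lift $\psi:\Gal(E)\to B$ whose restriction to $\Gal(E_i)$ is $N$-conjugate to $\phi_i$ for all $i$.
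\end{prop}

\begin{proof}
We use induction on $|N|$. Let $N_1\subseteq N$ be a minimal normal subgroup of $B$. It is elementary abelian. By induction there is a lift to $B/N_1$ satisfying the local conditions modulo $N_1$. After conjugating the $\phi_i$ by elements of $N$, they lift its restrictions. Hence we may assume that $N$ is an elementary abelian $\ell$-group. It is then a $\Gal(E)$-module through $\bar\psi$.

Since $H^2(E,N)=0$, there is a lift $\psi_0$ of $\bar\psi$. We have $\phi_i=c_i\psi_0$ for cocycles $c_i:\Gal(E_i)\to N$, and cohomologous cocycles give $N$-conjugate lifts. So it is enough to show that $H^1(E,N)\to\prod_iH^1(E_i,N)$ is onto.

Let $L/E$ be a finite Galois extension such that $\Gal(L)$ acts trivially on $N$, and such that $\mu_\ell\subset L$ if $\ell\ne\ch E$. Then $N$ is a quotient of $M=\F_\ell[\Gal(L/E)]^s$ for some $s$. Since $\cd_\ell(E_i)\le1$, the maps $H^1(E_i,M)\to H^1(E_i,N)$ are onto. Hence we may replace $N$ by $M$. By Shapiro's lemma it remains to show that
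$$H^1(L,\Z/\ell)\to\prod_wH^1(L_w,\Z/\ell)$$
is onto, where $L_w$ runs over the henselizations of $L$ at the extensions of the $w_i$. These valuations have rank one, so $L$ is dense in $\prod L_w$. If $\ell\ne\ch E$, then $L_w^{*\ell}$ is open in $L_w^*$ and the result follows from Kummer theory. If $\ell=\ch E$, then $\{a^\ell-a\mid a\in L_w\}$ is open in $L_w$ and the result follows from Artin--Schreier theory.
\end{proof}

\begin{cor}\label{solvable}
If $\cd(E)\le1$ and $B$ is a finite solvable group, then $H^1(E,B)\to\prod_iH^1(E_i,B)$ is onto.
\end{cor}

\begin{proof}
Take $N=B$ in (\ref{ep}).
\end{proof}

For a valuation of rank one, the henselization and the completion have the same absolute Galois group. Hence (\ref{ep}) also holds for completions.

\section{Torsors over two dimensional complete fields}\label{twodim}

Let $R$ be a complete regular local ring of dimension two with regular parameters $\pi,\delta$, residue field $k$ and fraction field $E$. Let $E_\pi$ and $E_\delta$ be the completions of $E$ at $(\pi)$ and $(\delta)$. Extensions of $E_\pi$ of degree prime to $\ch k$ are known to descend to $E$ (\cite[Lemma 5.1]{PPS}, \cite[\S5]{Su}). In this section we descend torsors, including wildly ramified ones in equal characteristic, and we also control them over $E_\delta$.

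Let $n$ be invertible in $k$, and let $R'$ be a finite \'etale local Galois extension of $R$ containing a primitive $n$th root of unity. Let
$$\Delta=(\mu_n\times\mu_n)\rtimes\Gal(R'/R).$$
For a field $L$ containing $R$ and $a,b\in L^*$, let
$$A(a,b)=(R'\otimes_RL)[X,Y]/(X^n-a,\,Y^n-b).$$
This is a Galois $\Delta$-algebra over $L$. The two copies of $\mu_n$ rescale $X$ and $Y$, and $\Gal(R'/R)$ acts on $R'$ and fixes $X$ and $Y$. Let $G$ be a split group. A cocycle $z:\Delta\to G(R')$ gives a cocycle in $G(A(a,b))$, and hence a class
$$z(a,b)\in H^1(L,G).$$
These are loop torsors in the sense of Gille and Pianzola (\cite{GP}). The class $z(a,b)$ depends only on $a$ and $b$ modulo $L^{*n}$. The algebra $A(1,1)$ is induced from the Galois $\Gal(R'/R)$-algebra $R'\otimes_RL$. Hence
$$z(1,1)=\zeta_L,$$
where $\zeta\in H^1(k,G)$ is the reduction of the restriction of $z$ to $\Gal(R'/R)$.

The residue field of $E_\pi$ is the fraction field of the complete discrete valuation ring $R/(\pi)$. So $E_\pi$ is henselian for a valuation of rank two with residue field $k$, whose value group has the values of $\pi$ and $\delta$ as a basis. Its maximal tamely ramified extension is the union of the fields $A(\pi,\delta)$, as $n$ and $R'$ vary. The wild inertia group $I_w$ is trivial if $\ch k=0$, and is a pro-$p$ group if $\ch k=p$ (\cite[\S5.3]{EP}).

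\begin{lemma}\label{loop}
Suppose that $|W(G)|$ is invertible in $k$. Then every class in $H^1(E_\pi,G)$ equals $z(\pi,\delta)$ for some $n$, $R'$ and some cocycle $z$ with values in $\Sigma\subseteq G(R')$.
\end{lemma}

\begin{proof}
By (\ref{finitesub}), the class is given by a cocycle with values in $\Sigma$. If $R'$ contains the $m^2$th roots of unity, then $\Sigma\subseteq G(R')$. In particular $I_w$ acts trivially on $\Sigma$, and the cocycle restricts to a homomorphism $I_w\to\Sigma$. Since $|\Sigma|$ is invertible in $k$, this homomorphism is trivial. Hence the cocycle is inflated from the Galois group $\Delta$ of $A(\pi,\delta)/E_\pi$, for $n$ and $R'$ large enough.
\end{proof}

\begin{lemma}\label{switch}
For every cocycle $z:\Delta\to G(R')$ there exist $\theta\in H^1(E,G)$ and $\zeta\in H^1(k,G)$ such that $\theta=z(\pi,\delta)$ over $E_\pi$ and $\theta=\zeta_{E_\delta}$ over $E_\delta$.
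\end{lemma}

\begin{proof}
The $n$th powers are open in $E_\pi^*$ and in $E_\delta^*$. By weak approximation there exist $a,b\in E^*$ with
$$a/\pi,\ b/\delta\in E_\pi^{*n}\qquad\text{and}\qquad a,\ b\in E_\delta^{*n}.$$
Take $\theta=z(a,b)$.
\end{proof}

\begin{prop}\label{extend}
Suppose that $G$ is a split group with $|W(G)|$ invertible in $k$, or that $G$ is finite and $\ch E=\ch k$. Let $\xi\in H^1(E_\pi,G)$. Then there exist $\theta\in H^1(E,G)$ and $\zeta\in H^1(k,G)$ such that $\theta=\xi$ over $E_\pi$ and $\theta=\zeta_{E_\delta}$ over $E_\delta$.
\end{prop}

\begin{proof}
The first case follows from (\ref{loop}) and (\ref{switch}). It includes finite groups when $\ch k=0$.

Suppose that $G$ is finite and $\ch E=\ch k=p>0$. Represent $\xi$ by a homomorphism $\phi:\Gal(E_\pi)\to G$. Let $B$ be its image and $N=\phi(I_w)$. Then $N$ is a normal $p$-subgroup of $B$. The induced homomorphism $\bar\phi$ to $B/N$ is tamely ramified, so its class has the form $z(\pi,\delta)$. By (\ref{switch}) for $B/N$, there are homomorphisms
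$$\bar\psi:\Gal(E)\to B/N,\qquad \bar\zeta:\Gal(k)\to B/N$$
such that $\bar\psi$ is conjugate to $\bar\phi$ over $E_\pi$ and to $\bar\zeta_{E_\delta}$ over $E_\delta$.

The absolute Galois group of a field of characteristic $p$ has $p$-cohomological dimension at most one (\cite[II.2.2]{Se}). By (\ref{ep}) with $r=0$, $\bar\zeta$ lifts to $\zeta:\Gal(k)\to B$. After conjugation by elements of $B$, the homomorphisms $\phi$ and $\zeta_{E_\delta}$ lift the two restrictions of $\bar\psi$. By (\ref{ep}), there is $\psi:\Gal(E)\to B$ which is conjugate to $\phi$ over $E_\pi$ and to $\zeta_{E_\delta}$ over $E_\delta$. Let $\theta$ be its class in $H^1(E,G)$.
\end{proof}

\section{Patching}\label{patch}

From now on $T$ is a complete discrete valuation ring with parameter $t$, fraction field $K$ and residue field $\kappa$, and $F$ is a function field in one variable over $K$. A valuation of $F$ is {\it divisorial} if it comes from a prime divisor on a regular projective model of $F$ over $T$.

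Let $\XX$ be such a model and $X$ its reduced closed fibre. For a prime divisor $Y$ on $\XX$, let $F_Y$ be the completion of $F$ at $Y$. For a closed point $P$, let $F_P$ be the fraction field of $\hat\OO_{\XX,P}$. If $Y$ is regular at a point $P\in Y$, let $F_{P,Y}$ be the completion of $F_P$ at the prime defined by $Y$. If $Y\subseteq X$ and $U\subseteq Y$ is a nonempty affine open subset meeting no other component of $X$, let $F_U$ be the fraction field of the $t$-adic completion of $\bigcap_{P\in U}\OO_{\XX,P}$. We have $F_U\subseteq F_Y\subseteq F_{P,Y}$.

\begin{lemma}\label{spread}
Let $G$ be a linear algebraic group over $F$ and $Y$ a component of $X$. Every class in $H^1(F_Y,G)$ comes from $H^1(F_U,G)$ for all small enough $U\subseteq Y$.
\end{lemma}

\begin{proof}
The directed union of the fields $F_U$ is a henselian discretely valued field with completion $F_Y$ (\cite[Lemma 3.2.1]{HHK1}). Hence the result follows from (\ref{descend}).
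\end{proof}

Let $D\supseteq X$ be a reduced divisor on $\XX$ whose components are regular and cross normally. Let $\PP$ be a finite set of closed points which contains the singular points of $D$ and meets every component of $X$.

\begin{prop}\label{glue}
Let $G$ be a linear algebraic group over $F$. For each component $Y$ of $D$, let $\alpha_Y\in H^1(F_Y,G)$. Suppose that
\begin{enumerate}
\item[i)] if $Y\subseteq X$, then $\alpha_Y$ comes from $H^1(F_{Y\setminus\PP},G)$;
\item[ii)] for each $P\in\PP$ there is $\theta_P\in H^1(F_P,G)$ which agrees with $\alpha_Y$ over $F_{P,Y}$ for every component $Y$ of $D$ through $P$.
\end{enumerate}
Then there is $\theta\in H^1(F,G)$ with image $\alpha_Y$ in $H^1(F_Y,G)$ for all components $Y$ of $D$.
\end{prop}

\begin{proof}
The patching theorem for torsors (\cite[Theorems 2.3 and 3.5]{HHK2}) states the following. Suppose that torsors are given over the fields $F_P$, for $P\in\PP$, and over the fields $F_U$, for $U$ a component of $X\setminus\PP$. If they agree over all the fields $F_{P,Y}$ with $P\in\PP\cap Y$ and $Y\subseteq X$, then they come from a torsor over $F$. By i) and ii) we get $\theta\in H^1(F,G)$ which induces $\theta_P$ for all $P\in\PP$ and $\alpha_Y$ for all $Y\subseteq X$.

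Let $Y$ be a component of $D$ not contained in $X$. Since $Y$ is regular and finite over $T$, it is the spectrum of a complete discrete valuation ring. Its closed point $P$ is a singular point of $D$, so $P\in\PP$. The complete discretely valued fields $F_Y\subseteq F_{P,Y}$ have a common parameter and the same residue field. Hence $F_Y=F_{P,Y}$, and ii) shows that $\theta$ induces $\alpha_Y$.
\end{proof}

Let $S\subseteq\Omega_F$ be finite. By resolution of singularities for surfaces (\cite{Lip}), there is a model $\XX$ on which each $\nu\in S$ is given by a prime divisor $D_\nu$, and on which $D=X\cup\bigcup_\nu D_\nu$ has regular components and normal crossings. After blowing up the points where two of the $D_\nu$ meet, the $D_\nu$ are pairwise disjoint. We then say that $(\XX,D)$ is {\it adapted to $S$}. This property is preserved if we blow up a singular point of $D$ and replace $D$ by its reduced total transform.

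\section{$R$-equivalence and the Grunwald property}\label{criterion}

\begin{hyp}\label{hypA}
Either $G$ is a tame split group, or $G$ is a finite group and $\ch K=\ch\kappa$.
\end{hyp}

\begin{hyp}\label{hypR}
For every finite extension $k/\kappa$, all classes in $H^1(k,G)$ are $R$-trivial.
\end{hyp}

Under (\ref{hypA}), we can apply (\ref{extend}) to the complete local ring at any closed point of a regular model of $F$.

\begin{theorem}\label{main}
If $G$ satisfies (\ref{hypA}) and (\ref{hypR}), then $G$ has the Grunwald property with respect to $\Omega_F$.
\end{theorem}

\begin{proof}
Let $S\subseteq\Omega_F$ be finite and $\xi_\nu\in H^1(F_\nu,G)$ for $\nu\in S$. Let $(\XX,D)$ be adapted to $S$. We first modify the model.

Let $Q$ be one of the finitely many points where some $D_\nu$ meets another component $Y_Q$ of $D$, and let $k$ be its residue field. Since the $D_\nu$ are disjoint, $Y_Q$ is not one of them. Blow up $Q$. Let $C_1$ be the exceptional curve and $P_0$ the point where it meets $D_\nu$. By (\ref{extend}), there exist $\theta_{P_0}\in H^1(F_{P_0},G)$ and $\zeta_0\in H^1(k,G)$ such that
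\begin{equation}\label{first}
\theta_{P_0}=\xi_\nu\ \text{ over }F_{P_0,D_\nu},\qquad
\theta_{P_0}=(\zeta_0)_{F_{P_0,C_1}}\ \text{ over }F_{P_0,C_1}.
\end{equation}
By (\ref{hypR}), there are classes $\zeta_1,\dots,\zeta_s=1$ in $H^1(k,G)$, with $s\ge1$ and $\zeta_{j-1}$ linked to $\zeta_j$. Blow up the intersection of $Y_Q$ with the most recent exceptional curve $s-1$ times. This does not change the local ring at $P_0$. We obtain a chain
$$D_\nu,\ C_1,\ \dots,\ C_s,\ Y_Q$$
whose consecutive members meet at points $P_0,\dots,P_s$ with residue field $k$. Identify $C_j$ with $\Pp^1_k$ so that $P_{j-1}=0$ and $P_j=\infty$. Choose a $G$-torsor $\mathcal E_j$ over an open subset of $C_j$ containing these two points, with fibres $\zeta_{j-1}$ and $\zeta_j$. We do this for every $Q$, and again write $(\XX,D)$ for the result.

We now define a class $\alpha_Y\in H^1(F_Y,G)$ for each component $Y$ of $D$. If $Y=D_\nu$, let $\alpha_Y=\xi_\nu$. If $Y=C_j$ lies in one of the chains, lift the generic fibre of $\mathcal E_j$ to the valuation ring of $F_Y$ by (\ref{hensel}), and let $\alpha_Y$ be its class over $F_Y$. For all other $Y$, let $\alpha_Y=1$.

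We claim that
\begin{equation}\label{node}
\alpha_{C_j}=(\zeta_i)_{F_{P_i,C_j}}\ \text{ over }F_{P_i,C_j}\qquad\text{for }i=j-1,\ j.
\end{equation}
Both classes come from torsors over the valuation ring of $F_{P_i,C_j}$. The residue field of this ring is the fraction field of $\hat\OO_{C_j,P_i}$. The reductions of both torsors extend to torsors over $\hat\OO_{C_j,P_i}$ with closed fibre $\zeta_i$. Applying (\ref{hensel}) first to $\hat\OO_{C_j,P_i}$ and then to the valuation ring proves the claim.

By (\ref{spread}), we can choose $\PP$ so that condition i) of (\ref{glue}) holds. We check condition ii) at each $P\in\PP$.

Suppose that $P$ is the point $P_0$ of a chain. Then $\theta_{P_0}$ has the required property by (\ref{first}) and (\ref{node}).

Suppose that $P=P_i$ with $1\le i\le s$. Let $\theta_P=(\zeta_i)_{F_P}$. It has the required property by (\ref{node}), and because $\zeta_s$ and $\alpha_{Y_Q}$ are trivial.

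Suppose that $P$ is any other singular point of $D$. Then both components through $P$ carry the trivial class, and we take $\theta_P=1$.

Suppose that $P$ lies on only one component $Y$ of $D$. By (\ref{extend}), the image of $\alpha_Y$ in $H^1(F_{P,Y},G)$ comes from some $\theta_P\in H^1(F_P,G)$.

Hence (\ref{glue}) gives $\theta\in H^1(F,G)$ with image $\xi_\nu$ for all $\nu\in S$.
\end{proof}

\begin{cor}\label{proper}
Let $G$ be a finite group satisfying (\ref{hypA}) and (\ref{hypR}). Then every Grunwald problem for $G$ over $F$ with respect to $\Omega_F$ has a solution.
\end{cor}

\begin{proof}
We have to arrange that the torsor in (\ref{main}) is connected. Let $K_1/K$ be the splitting field of $X^{|G|}-1$. It is a Galois extension, so $K_1=K(\beta)$ for some $\beta$. Let $u\in F$ be transcendental over $K$, and for $c\in K$ let $f_c$ be the minimal polynomial of $\beta+c$. At a zero of $f_c(u)$ on the generic fibre, the residue field contains $K_1$. As $c$ varies we get infinitely many $\nu\in\Omega_F$ with $F_\nu\simeq K_\nu((z))$ and $K_1\subseteq K_\nu$. By Kummer and Artin--Schreier--Witt theory, such a field has cyclic extensions of every degree dividing $|G|$.

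For each $g\in G$, add one such valuation to $S$, and prescribe there a homomorphism with image $\langle g\rangle$. By (\ref{main}), the enlarged family comes from a homomorphism $\Gal(F)\to G$. Its image meets every conjugacy class of $G$, and hence equals $G$ by Jordan's theorem.
\end{proof}

Let $E$ be the fraction field of $T[[x]]$. We call a valuation of $E$ divisorial if it comes from a prime divisor on a scheme obtained from $\Spec T[[x]]$ by finitely many blow-ups at closed points.

\begin{cor}\label{local}
If $G$ satisfies (\ref{hypA}) and (\ref{hypR}), then $G$ has the Grunwald property with respect to the divisorial valuations of $E$.
\end{cor}

\begin{proof}
Let $F=K(x)\subset E$. A height one prime of $T[[x]]$ other than $(t)$ is generated by an irreducible distinguished polynomial. An iterated blow-up of $\Spec T[[x]]$ is the base change of an iterated blow-up of $\Pp^1_T$, with the same exceptional curves. Hence every divisorial valuation of $E$, except the $t$-adic one, restricts to a divisorial valuation of $F$ with the same completion. Distinct valuations have distinct restrictions. So if $S$ does not contain the $t$-adic valuation, the result follows from (\ref{main}).

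Suppose that $\ch K=\ch\kappa$. Then $T[[x]]\simeq\kappa[[t,x]]$. Replacing $T$ by $\kappa[[t+x^j]]$ for a large $j$, we reduce to the previous case.

Otherwise $G$ is tame. By (\ref{loop}), the class prescribed over $E_t$ is $z(t,x)$ for a cocycle $z$ with values in $\Sigma$. Here $R'=T'\otimes_TT[[x]]$ for an unramified extension $T'/T$, and $\Sigma\subseteq G(T')$. Thus the construction of $z(t,x)$ can be carried out over $F$. We prescribe the resulting class at the restriction of the $t$-adic valuation to $F$, and apply (\ref{main}).
\end{proof}

\section{Finite and separably closed residue fields}\label{small}

In this section we verify (\ref{hypR}) and deduce the first two theorems of the introduction.

\begin{prop}\label{Rtrivial}
If $\kappa$ is finite or separably closed, then every split group satisfies (\ref{hypR}).
\end{prop}

\begin{proof}
Let $k/\kappa$ be a finite extension. If $\kappa$ is separably closed, then so is $k$, and $H^1(k,G)=\{1\}$.

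Suppose that $k$ is finite. By Lang's theorem applied to the twisted forms of $G^0$, the map $H^1(k,G)\to H^1(k,\Gamma)$ is injective. Hence every class comes from $\Gamma\subseteq G$, and so from a class $\chi\in H^1(k,C)$ for a cyclic subgroup $C\subseteq\Gamma$. The Grunwald--Wang theorem has no exceptional case over global fields of positive characteristic (\cite[Ch.~X]{AT}). So there is a class in $H^1(k(u),C)$ which equals $\chi$ over $k((u))$ and is trivial over $k((u^{-1}))$. By (\ref{link}), $\chi$ is linked to the trivial class.
\end{proof}

\begin{theorem}\label{finite}
Suppose that $\kappa$ is finite or separably closed. Let $G$ be a finite group such that $\ch K=\ch\kappa$ or $\ch\kappa\nmid|G|$. Let $S\subseteq\Omega_F$ be finite and $L_\nu$ a Galois $G$-algebra over $F_\nu$ for each $\nu\in S$. Then there is a Galois extension $L/F$ with group $G$ such that $L\otimes_FF_\nu\simeq L_\nu$ as $G$-algebras for all $\nu\in S$.
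\end{theorem}

\begin{proof}
Combine (\ref{proper}) and (\ref{Rtrivial}).
\end{proof}

\begin{theorem}\label{split}
Suppose that $\kappa$ is finite or separably closed and that $G$ satisfies (\ref{hypA}). Then $G$ has the Grunwald property with respect to the divisorial valuations of $F$, and with respect to those of the fraction field of $T[[x]]$.
\end{theorem}

\begin{proof}
Combine (\ref{main}), (\ref{local}) and (\ref{Rtrivial}).
\end{proof}

The following is an analogue of the theorem of Borel and Harder.

\begin{cor}
Suppose that $\kappa$ is finite or separably closed. Let $\Phi$ be a reduced root system such that $|\mathrm{Aut}(\Phi)|$ is invertible in $\kappa$. Let $S\subseteq\Omega_F$ be finite and $G_\nu$ an adjoint semisimple group of type $\Phi$ over $F_\nu$ for each $\nu\in S$. Then there is a semisimple group over $F$ which is isomorphic to $G_\nu$ over $F_\nu$ for all $\nu\in S$.
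\end{cor}

\begin{proof}
The automorphism group $G$ of the split adjoint group of type $\Phi$ is a split group with $W(G)=\mathrm{Aut}(\Phi)$. Its torsors classify the adjoint groups of type $\Phi$. Hence the result follows from (\ref{split}).
\end{proof}

The criterion can be iterated. This covers, for instance, function fields of curves over higher local fields.

\begin{cor}
Let $K=K_d,K_{d-1},\dots,K_0$ be fields such that $K_i$ is complete discretely valued with residue field $K_{i-1}$ for $i\ge1$, and $K_0$ is finite or separably closed. Let $G$ be a split group with $|W(G)|$ invertible in $K_0$ or, if $\ch K=\ch K_0$, any finite group. Then $G$ has the Grunwald property with respect to $\Omega_F$.
\end{cor}

\begin{proof}
We use induction on $d$. The case $d=1$ is (\ref{split}). Suppose that $d\ge2$ and let $k$ be a finite extension of $\kappa=K_{d-1}$. By induction, $G$ has the Grunwald property over $k(u)$. By (\ref{link}), any two classes in $H^1(k,G)$ are linked. Hence (\ref{hypR}) holds and (\ref{main}) applies.
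\end{proof}

\section{Arbitrary finite groups in characteristic zero}\label{constant}

In this section $\ch K=0$ and $\kappa$ is arbitrary. We first note that the example of Wang (\cite{Wa}, cf.\ \cite{Sa1}) shows that both hypotheses of (\ref{main}) are needed. For $K=\Q_2$, the group $\Z/8$ satisfies (\ref{hypR}) but not (\ref{hypA}). For $K=\Q_2((t))$, it satisfies (\ref{hypA}).

\begin{prop}\label{example}
Let $K=\Q_2$ or $\Q_2((t))$ and $F=K(u)$. Let $\chi_0\in H^1(\Q_2,\Z/8)$ be unramified of order $8$. Then no $\chi\in H^1(F,\Z/8)$ is trivial over $K((u))$ and equal to $\chi_0$ over $K((u^{-1}))$.
\end{prop}

\begin{proof}
Let $\chi\in H^1(F,\Z/8)$ and let $k((z))$ be the completion of $F$ at a closed point of $\Pp^1_K$. If $\sqrt{-1}\in k$, then $16=(1+\sqrt{-1})^8$ and the cyclic algebra $(\chi,16)$ splits over $k((z))$. Otherwise the ramification index of $\chi$ is at most $2$. Then $\chi$ is locally the sum of an unramified character and a character of order at most $2$. Since $16$ is a square, $(\chi,16)$ is again unramified. Hence $(\chi,16)$ comes from $\Br(K)$.

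If $\chi$ had the stated localizations, then $(\chi_0,16)$ would vanish in $\Br(K)$. But this class has invariant $1/2$ over $\Q_2$, and $\Br(\Q_2)\to\Br(K)$ is injective.
\end{proof}

The following replaces (\ref{extend}).

\begin{prop}\label{potlocal}
Let $G$ be a finite group, $\XX$ a regular projective model of $F$ and $P$ a closed point. Let $\pi,\delta$ be regular parameters of $\OO_{\XX,P}$, $Y$ the prime divisor defined by $\pi$ at $P$, and $\xi\in H^1(F_Y,G)$. Let $F_{P,\pi}$ and $F_{P,\delta}$ be the completions of $F_P$ at $(\pi)$ and $(\delta)$. Then there exist a finite extension $K'/K$ and a class in $H^1(F_P\otimes_KK',G)$ which equals $\xi$ over $F_{P,\pi}\otimes_KK'$ and is trivial over $F_{P,\delta}\otimes_KK'$.
\end{prop}

\begin{proof}
Let $E\subseteq F_P$ be the fraction field of the henselization of $\OO_{\XX,P}$. It is algebraic over $F$. Let $E_1\subseteq F_{P,\pi}$ and $E_2\subseteq F_{P,\delta}$ be the henselizations of $E$ at $(\pi)$ and $(\delta)$. By (\ref{descend}), $\xi$ comes from the henselization of $F$ at $Y$, which is contained in $E_1$. Let $\phi:\Gal(E_1)\to G$ represent the resulting class over $E_1$.

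As in \S\ref{twodim}, each $E_i$ is henselian for a valuation of rank two with value group $\Z^2$ and residue field $\kappa(P)$. Its valuation ring dominates $T$. The inertia subgroup $I\subseteq\Gal(E_1)$ of this valuation is normal and prosolvable. Hence $B=\phi(I)$ is solvable.

Finite extensions of $K$ inside $E_i$ have bounded ramification index and bounded residue degree. Since $K$ is complete, the algebraic closure of $K$ in $E_i$ is finite over $K$. Let $\bar K$ be an algebraic closure of $K$. Then $E\otimes_K\bar K$ is a finite product of fields. Each of them has transcendence degree one over $\bar K$, and so has cohomological dimension at most one by Tsen's theorem. Further, $E_1\otimes_K\bar K$ and $E_2\otimes_K\bar K$ are the finite products of the henselizations of these fields at the extensions of the $\pi$-adic and $\delta$-adic valuations. These extensions have rank one.

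Let $L$ be a factor of $E_1\otimes_K\bar K$. Since $L$ contains $\bar K$, the residue field of its valuation of rank two is algebraically closed. Hence $\Gal(L)\subseteq I$, and the class of $\xi$ over $L$ comes from $H^1(L,B)$. Apply (\ref{solvable}) to $B$ over each factor of $E\otimes_K\bar K$. We get a class in $H^1(E\otimes_K\bar K,G)$ which equals $\xi$ over $E_1\otimes_K\bar K$ and is trivial over $E_2\otimes_K\bar K$. This class and the two equalities are already defined over a finite extension $K'/K$. Extending scalars from $E$ to $F_P$ gives the result.
\end{proof}

\begin{theorem}\label{potential}
Suppose that $\ch K=0$. Let $G$ be a finite group, $S\subseteq\Omega_F$ a finite set and $\xi_\nu\in H^1(F_\nu,G)$ for $\nu\in S$. Then there exist a finite extension $K'/K$ and $\theta\in H^1(F\otimes_KK',G)$ such that $\theta=\xi_\nu$ over $F_\nu\otimes_KK'$ for all $\nu\in S$.
\end{theorem}

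\begin{proof}
Let $(\XX,D)$ be adapted to $S$. Let $\alpha_{D_\nu}=\xi_\nu$, and let $\alpha_Y=1$ for the other components $Y$ of $D$. By (\ref{spread}), choose $\PP$ so that condition i) of (\ref{glue}) holds.

Let $P\in\PP$ lie on some $D_\nu$. Apply (\ref{potlocal}) with $Y=D_\nu$, taking for $\delta$ an equation of the other component of $D$ through $P$ if there is one. Call the resulting class $\theta_P$. For the remaining $P\in\PP$, let $\theta_P=1$. Since $\PP$ is finite, one finite extension $K'/K$ works for all $P\in\PP$.

Let $G'$ be the Weil restriction of $G$ from $F\otimes_KK'$ to $F$. It is a finite \'etale group over $F$, and $H^1(L,G')=H^1(L\otimes_KK',G)$ for every field extension $L/F$. The images of the $\alpha_Y$ in $H^1(F_Y,G')$ still satisfy condition i) of (\ref{glue}), and the classes $\theta_P$ give condition ii). Hence the theorem follows from (\ref{glue}) applied to $G'$.
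\end{proof}

\end{document}
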